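\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\E}{\mathbf{E}}
\newcommand{\vmax}{v_{\max}}
\newcommand{\dmax}{d_{\max}}
\newcommand{\reg}{\textsc{Reg}}
\newcommand{\ftw}{\texttt{FTW}}

\title{Truth and Regret in Online Scheduling without Promptness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online scheduling of selfish jobs whose arrival times, deadlines, lengths and values are private. Chawla, Devanur, Kulkarni and Niazadeh showed how to combine $n$ truthful mechanisms into one truthful mechanism with $O(\sqrt{T\log n})$ welfare regret. They require the given mechanisms to be order respecting: a job's outcome may depend only on its own report and on the jobs ahead of it. We remove this requirement. Any $n$ truthful mechanisms can be combined into a mechanism that is truthful in expectation and has regret at most $17\,m\vmax\sqrt{TD\ln n}$. Here $m$ is the number of machines, $\vmax$ the largest value per unit of length, and $D$ the largest number of slots in a job's window. The bound is optimal in all five parameters, and the combination is non-preemptive whenever the given mechanisms are.

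We also show that passing to truthfulness in expectation is necessary. There are two deterministic, truthful, non-preemptive mechanisms on one machine against which every universally truthful mechanism has regret $\Omega(T)$.
\end{abstract}

\section{Introduction}

A cloud provider has $m$ machines over $T$ time steps and wants to maximize the total value of the jobs it completes. Jobs arrive online. Their owners may submit them late and may misstate their deadlines, lengths and values. The hindsight optimum is out of reach in the worst case, for algorithmic reasons \citep{CI98} and for incentive reasons \citep{LN15}. \citet{CDKN17} therefore proposed to compete with the best of $n$ given truthful mechanisms. Their main theorem gives a truthful mechanism with regret $O(m\vmax\sqrt{T\dmax\log n})$, where $\dmax=D-1$ bounds the time from a job's arrival to its deadline.

\paragraph{The promptness assumption.}
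That theorem needs a form of promptness. Each given mechanism must be \emph{order respecting}, which means that no job can affect the outcome of a job ahead of it in the arrival order. Sequential posted prices have this property, but even a second-price auction for one slot does not. The assumption also excludes mechanisms that move or evict a job in response to later arrivals. The subsequent work of \citet{ELNS20} treats more general resource constraints, but stays with prices posted to myopic buyers one at a time. To our knowledge, no sublinear regret bound was known for general truthful mechanisms.

\emph{We show that every finite family of truthful scheduling mechanisms can be combined, with optimal regret, into a mechanism that is exactly truthful in expectation (Theorems~\ref{thm:main} and~\ref{thm:tight}). If truthfulness is required for every outcome of the coins, then linear regret is unavoidable, already for two mechanisms (Theorem~\ref{thm:universal}).}

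\paragraph{Challenges.}
When a learner shifts toward a mechanism that treats some job well, that job wants to arrive later. To prevent this, the job has to be served even when it arrives before the shift. \citet{CDKN17} serve it in later slots and push back the jobs behind it. This is safe because a job cannot influence the backlog that it meets. Without the order respecting property it can: a slight change in its report may rearrange the schedule of every other job. Moreover, a general mechanism may abandon jobs that it has started. A short job can then pose as a long one and collect its first few slots without paying.

\paragraph{Our techniques.}
We first perturb each mechanism so that it is \emph{punctual}: every step of delay costs a job a factor $e^{-\eta}$ in expected utility. The weights of Hedge change by a factor of at most $e^{\eta}$ per step, so punctual mechanisms can be combined with no switching protocol beyond a short pause. Pairing a stable learner with a rarely used mechanism that punishes lies is an idea of \citet{NST12}, brought to online learning by \citet{HK24}. Those works treat single-round mechanisms, and they need a punishing mechanism with a fixed additive penalty. Here any number of jobs may compete for the same machines, so we use a multiplicative penalty and derive it from the given mechanism's own schedule. Most of the work goes into doing so at a welfare cost of only $O(\eta D m\vmax)$ per step.

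\paragraph{Universal truthfulness.}
Our impossibility result uses mechanisms that overbook: they keep an offer open to jobs that have not yet shown up. A deterministic truthful mechanism that has withheld this offer from a job can almost never restore it. The situations in which it restores the offer at a given time correspond to pairwise disjoint lines in a grid, and we choose a family of lines with no large disjoint subfamily.

\paragraph{Scope.}
We treat the clairvoyant setting, in which jobs report their lengths. As usual, truthfulness in expectation refers to risk-neutral jobs that choose their reports without information about the mechanism's coins. For order respecting families, the mechanism of \citet{CDKN17} retains the stronger incentive guarantee. If the given mechanisms are themselves only truthful in expectation, our bound is larger by a factor of order $\sqrt D$. We do not know whether this factor is needed.

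\paragraph{Outline.}
Section~\ref{sec:model} fixes the model. Section~\ref{sec:upper} constructs the mechanism and bounds its regret. Section~\ref{sec:lower} contains the two lower bounds.

\section{Model and definitions}\label{sec:model}

\subsection{The online job scheduling problem}

An instance is a finite set of jobs with distinct names. Job $j$ has a type $(a_j,d_j,l_j,v_j)$. Its \emph{window} $[a_j,d_j]\subseteq[T]$ has at most $D$ slots. Its length is an integer with $1\le l_j\le d_j-a_j+1$, and its value per unit of length is $v_j\in[0,\vmax]$. We write $s_j=d_j-l_j+1$ for its latest starting time.

\paragraph{Mechanisms.}
At time $t$, a deterministic mechanism sees the reports with arrival at most $t$ and runs at most $m$ distinct jobs. Let $\tau_j$ be the set of slots that $j$ receives. We assume that $\tau_j$ lies in the reported window and that $|\tau_j|$ is at most the reported length. Discarding any other slots preserves welfare and truthfulness. The job is \emph{completed} if $|\tau_j|$ equals its reported length. A completed job pays an amount $P_j$ between zero and its reported total value, and other jobs pay nothing. Payments may depend on the whole input. A job of true type $(a,d,l,v)$ has the quasi-linear utility
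\[
 vl\cdot\mathbf 1\bigl[\,|\tau_j\cap[a,d]|\ge l\,\bigr]-P_j .
\]
It may report any type with arrival at least $a$. A randomized mechanism is a distribution over deterministic ones.

\begin{itemize}[leftmargin=0pt,itemsep=3pt]
\item[] \textbf{Truthfulness:} A deterministic mechanism is \emph{truthful} if, whatever the other reports, the true type maximizes a job's utility. A distribution over such mechanisms is \emph{universally truthful}. A randomized mechanism is \emph{truthful in expectation} if, whatever the other reports, the true type maximizes expected utility.
\item[] \textbf{Preemption:} A mechanism \emph{never abandons} if it completes every job that it starts. It is \emph{non-preemptive} if in addition every nonempty $\tau_j$ is an interval.
\end{itemize}

\paragraph{Regret.}
Let $W_t(A)$ be the sum of $v_j$ over the jobs that $A$ runs at time $t$ and eventually completes. The welfare of $A$ is $W(A)=\sum_tW_t(A)$. Note that $W_t(A)\le m\vmax$, and that $W_t(A)$ depends only on reports that arrive by time $t+D-1$. Given $A_1,\dots,A_n$ with $n\ge2$, the regret $\reg(C)$ of a mechanism $C$ is the supremum over instances of $\max_i\E[W(A_i)]-\E[W(C)]$.

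\subsection{Learning from expert advice}

Given rewards $r_1,\dots,r_T\in[0,1]^n$, the Hedge algorithm \citep{FS97} uses the distributions $p_t(i)\propto\exp(\eta\sum_{t'<t}r_{t'}(i))$. We let $p_t$ be uniform for $t\le1$. Directly from the definition,
\begin{equation}\label{eq:stable}
 p_{t'}(i)\le e^{\eta|t-t'|}\,p_t(i)\qquad\text{for all }t,t',i .
\end{equation}

\begin{theorem}[{\citealp[Theorem~2.2]{CL06}}]\label{thm:hedge}
For every $\eta>0$ and every $i$,
\[
 \sum_{t=1}^T\langle p_t,r_t\rangle\ \ge\ \sum_{t=1}^T r_t(i)-\frac{\ln n}{\eta}-\frac{\eta T}{8}.
\]
\end{theorem}

\section{Combining arbitrary truthful mechanisms}\label{sec:upper}

This section proves our main theorem.

\begin{theorem}\label{thm:main}
Let $A_1,\dots,A_n$ be deterministic truthful mechanisms or, more generally, universally truthful mechanisms. There is a mechanism $C$ that is truthful in expectation and satisfies
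\[
 \reg(C)\le 17\,m\vmax\sqrt{TD\ln n}.
\]
If every $A_i$ is non-preemptive, then so is $C$. If the $A_i$ are only truthful in expectation, there is a mechanism that is truthful in expectation and has regret at most $4\,m\vmax D\sqrt{T\ln n}$.
\end{theorem}

In Section~\ref{sec:punctual} we make each mechanism punctual, and in Section~\ref{sec:reduction} we combine the results.

\subsection{Punctual mechanisms}\label{sec:punctual}

Fix the reports of all jobs but one. Write $u(\theta'\mid\theta)$ for the expected utility of the remaining job when its type is $\theta$ and it reports $\theta'$. Our conventions on payments give $u(\theta\mid\theta)\ge0$.

\begin{definition}
A mechanism is \emph{$\eta$-punctual} if, for all reports of the other jobs and all types $\theta,\theta'$ with arrivals $a\le a'$,
\[
 u(\theta'\mid\theta)\le e^{-\eta(a'-a)}\,u(\theta\mid\theta).
\]
\end{definition}

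\begin{lemma}\label{lem:punctual}
Let $A$ be deterministic and truthful, and let $0<\eta\le1/(46D)$. There is an $\eta$-punctual mechanism $B$ such that, on every instance,
\[
 \E[W(B)]\ge W(A)-68\,\eta D\,m\vmax T .
\]
If $A$ is non-preemptive, then so is $B$.
\end{lemma}

Mixtures of $\eta$-punctual mechanisms are $\eta$-punctual, so the lemma extends to universally truthful $A$. A simpler construction, given in Appendix~\ref{app:upper}, covers the remaining case.

\begin{lemma}\label{lem:tie}
Let $A$ be truthful in expectation, and let $0<\eta\le1/D^2$. There is an $\eta$-punctual mechanism $B$ with $\E[W(B)]\ge\E[W(A)]-\eta D^2m\vmax T$ on every instance.
\end{lemma}

We now prove Lemma~\ref{lem:punctual}. Throughout the proof, $\tau_j$ and $P_j$ refer to the run of $A$ on the reported instance, which $B$ simulates.

\subsubsection{Free slots}

Call job $j$ \emph{bound} at time $t$ if $A$ charges it a positive amount on every input that agrees with the actual one in the reports arriving by time $t$. If $A$ never abandons, we instead call every job bound from its first slot on. In both cases a bound job stays bound and is completed by $A$.

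A slot $t\in\tau_j$ is \emph{free} if $j$ is not bound at time $t$. Let $F_j(t)$ be the number of free slots of $j$ up to and including time $t$, and let $\phi_j=F_j(d_j)$. Let $c_j$ be the first slot of $\tau_j$ that is not free, if there is one. In that case $A$ gives the job $\phi_j$ slots in $[a_j,c_j-1]$ and $l_j-\phi_j$ slots in $[c_j,d_j]$. Hence
\begin{equation}\label{eq:virtual}
 \phi_j<l_j\qquad\text{and}\qquad a_j\le c_j-\phi_j\le s_j .
\end{equation}

\begin{lemma}\label{lem:free}
Suppose that a job of type $(a,d,l,v)$ with $v>0$ can obtain $l$ free slots by time $d$ through some report. Then under the truthful report, $A$ completes it using only free slots.
\end{lemma}

\begin{proof}
Let $t\le d$ be the $l$-th free slot under that report. In some continuation of the input after time $t$, the report pays nothing. Fix $0<\epsilon\le v$. In this continuation the type $(a,t,l,\epsilon)$ gets positive utility by making the same report, so $A$ completes that type when it is reported truthfully. This is decided by time $t$. Thus $A$ also completes it on the actual input, at a payment of at most $\epsilon l$.

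The true type may report $(a,t,l,\epsilon)$, so its truthful utility is at least $(v-\epsilon)l$. Letting $\epsilon\to0$ shows that it is completed and pays nothing. In particular it is never bound.
\end{proof}

The next lemma slows down a schedule so that each job's chance of progress is an exact affine function of the time since its arrival. The proof equalizes probabilities by attenuation, as is common in online contention resolution \citep[see, e.g.,][]{Ala14}.

\begin{lemma}\label{lem:clock}
There is a randomized online schedule on $m$ machines that gives each job $Q_j(t)\le F_j(t)$ slots by time $t$, such that for all $t\in[a_j,d_j]$ and $1\le k\le F_j(t)$,
\[
 \Pr[Q_j(t)\ge k]=\frac{2D+2+(t-a_j+1)-2k}{12D}.
\]
\end{lemma}

\begin{proof}
Order the jobs by arrival and then by name, and write $\prec$ for this order. Draw independently a bit $\sigma_j$ with mean $1/3$, an integer $U_j$ uniform in $[1-D,D]$, and reals $\xi_{j,t}$ uniform in $[0,1]$. Job $j$ has a clock that starts at $X_j(a_j-1)=U_j$. At each time in the window, the clock either stays put or \emph{ticks}, that is, increases by one. The schedule is defined by
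\[
 Q_j(t)=\sigma_j\cdot\min\bigl\{F_j(t),\,\max\{X_j(t),0\}\bigr\},
\]
which increases by at most one per step.

Let $I_t$ be the set of jobs with a free slot at time $t$, and let $O_t$ be the set of other jobs whose windows contain $t$. For $j\in O_t$ put
\[
 \lambda_{j,t}=\mathbf 1[0\le X_j(t-1)<F_j(t-1)],\qquad
 M_{j,t}=\sum_{i\in I_t}\sigma_i+\sum_{i\in O_t,\ i\prec j}\sigma_i\lambda_{i,t}.
\]
Let $\pi_{j,t}$ be the probability that a sum of independent bits is less than $m$, where there is one bit of mean $1/3$ for each $i\in I_t$ and one of mean $F_i(t-1)/(6D)$ for each $i\in O_t$ with $i\prec j$. The earlier slots of jobs in $O_t$ lie in $[t-D+1,t-1]$, so these means add up to at most $m/3+m/6$. By Markov's inequality, $\pi_{j,t}\ge1/2$. The clock of $j\in I_t$ ticks if $\xi_{j,t}\le1/2$. The clock of $j\in O_t$ ticks if $M_{j,t}<m$ and $\xi_{j,t}\le1/(2\pi_{j,t})$.

\emph{Feasibility.} A job $j\in O_t$ runs at time $t$ only if $\sigma_j\lambda_{j,t}=1$ and its clock ticks. If $j$ is the last job of $O_t$ that runs, then every other running job is counted by $M_{j,t}<m$. If no job of $O_t$ runs, then at most $|I_t|\le m$ jobs run.

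\emph{Marginals.} By induction along $\prec$, the ticks of $j$ are a function of $\sigma$, $\xi$ and $(U_i)_{i\prec j}$. Condition on these variables, and let $e\le D-1$ be the number of ticks of $j$ before time $t$. Then $\lambda_{j,t}=1$ exactly when $-e\le U_j<F_j(t-1)-e$, which has probability $F_j(t-1)/(2D)$. The conditioning determines $\lambda_{i,t}$ for all $i\prec j$. So for fixed $t$, the bits $\lambda_{i,t}$ are independent of one another and of $(\sigma,\xi)$. It follows that $\Pr[M_{j,t}<m]=\pi_{j,t}$, and that $M_{j,t}$ is independent of $(\sigma_j,\xi_{j,t})$. Given $\sigma_j=1$, the clock of $j$ therefore ticks with probability exactly $1/2$ at each time in its window.

Now let $e\le D$ count the ticks up to and including time $t$. Since $U_j$ is independent of $(\sigma_j,e)$ and $1-D\le k-e\le D$,
\[
 \Pr[Q_j(t)\ge k]=\frac13\,\E\Bigl[\frac{D+1-k+e}{2D}\Bigm|\sigma_j=1\Bigr].
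\]
Substituting $\E[e\mid\sigma_j=1]=(t-a_j+1)/2$ gives the claim.
\end{proof}

\subsubsection{The perturbed mechanism}

Put $\beta=\eta D$ and $\delta=46\beta\vmax$. Call job $j$ \emph{paying} if $c_j$ exists and its reported value satisfies $v_j\ge\delta$. This is known at time $c_j$.

\begin{definition}\label{def:B}
Mechanism $B$ charges $\max\{P_j,\delta l_j\}$ to each paying job that it completes, and nothing to any other job. At the start it picks one of five modes, with the stated probabilities.
\begin{enumerate}[itemsep=3pt,leftmargin=25pt]
\item \emph{Follow} ($1-22\beta$). Every job gets its free slots. Paying jobs also get the rest of $\tau_j$.
\item \emph{Thin} ($\beta$). Draw $V_j$ uniformly from $[D]$. Job $j$ gets its free slots if $V_j\le D-l_j$. A paying job gets the rest of $\tau_j$ if $V_j\le c_j-\phi_j-a_j$.
\item \emph{Adopt} ($\beta$). Draw $\Delta$ uniformly modulo $D$. A job with a free slot congruent to $\Delta$ is adopted, and gets that slot and all of its later free slots. Suppose that it is paying and has received $y$ slots before time $c_j$. If $c_j-y\le s_j$, it runs without a break from $c_j$ until it is completed.
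\item \emph{Rotate} ($8\beta$). Cut time into blocks of $D$ slots, and keep either the odd or the even blocks at random. Draw $\Delta$ uniformly modulo $4D$. If $j$ is paying and $c_j$ lies in a kept block, assign $j$ at time $c_j$ to the machine with the least total length assigned so far in this block. Let $o_j$ be that total. If some $z\in[c_j,s_j]$ satisfies $z\equiv o_j+\Delta\pmod{4D}$, run $j$ on this machine during $[z,z+l_j-1]$.
\item \emph{Clock} ($12\beta$). Use the schedule of Lemma~\ref{lem:clock}.
\end{enumerate}
\end{definition}

\paragraph{Design choices.}
\emph{Clock} rewards early arrival for the jobs that $A$ completes with free slots. It leaves some jobs unfinished, so it cannot be used for the other slots, which a shorter job could then collect without paying. For paying jobs, \emph{Thin}, \emph{Adopt} and \emph{Rotate} together provide probability $\eta$ for each possible starting time in $[a_j,s_j]$. The last two may run a job earlier than $A$ does, which invites overstating the deadline. The reserve price $\delta$ makes this unprofitable.

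\paragraph{Feasibility.}
\emph{Follow} and \emph{Thin} use parts of $A$'s schedule. In \emph{Adopt}, at most $m$ jobs are adopted at each time $t\equiv\Delta$, and they run within $[t,t+D-1]$. In \emph{Rotate}, $A$ completes all jobs of one block within an interval of $3D$ slots, so their total length is at most $3mD$. Hence $o_j+l_j\le4D$, and jobs of one block on one machine occupy different residues modulo $4D$. They all finish before the next kept block begins.

If $A$ is non-preemptive, there are no free slots. Every mode then gives each job either nothing or an interval of $l_j$ slots, so $B$ is non-preemptive.

\subsubsection{Truthfulness}

For $1\le k\le x\le D$ define
\[
 f(x,k)=1-22\beta+\eta\,(3D+3+x-3k),\qquad g(x,k)=1-22\beta+\eta\,(x-k+1).
\]
Both functions take values in $[1-22\beta,1]$ and have slope $\eta$ in $x$. Hence, for $h\ge0$ and $k\le x'\le x-h$,
\begin{equation}\label{eq:slope}
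 f(x',k)\le e^{-\eta h}f(x,k)\qquad\text{and}\qquad g(x',k)\le e^{-\eta h}g(x,k).
\end{equation}
From now on $Q_j(t)$ denotes the number of slots that $B$ gives to $j$ by time $t\in[a_j,d_j]$.

\begin{lemma}\label{lem:nonpaying}
If $j$ is not paying, then $Q_j(t)\le F_j(t)$. For $1\le k\le F_j(t)$ we have $\Pr[Q_j(t)\ge k]\le f(t-a_j+1,k)$, with equality if $F_j(t)=l_j$.
\end{lemma}

\begin{proof}
The first claim holds in each mode. For the second, \emph{Follow} contributes $1-22\beta$ to the probability. \emph{Thin} contributes $\eta(D-l_j)$, \emph{Adopt} contributes $\eta(F_j(t)-k+1)$, and \emph{Rotate} contributes nothing. \emph{Clock} contributes $\eta(2D+2+(t-a_j+1)-2k)$. The sum is $f(t-a_j+1,k)-\eta(l_j-F_j(t))$.
\end{proof}

\begin{lemma}\label{lem:paying}
If $j$ is paying, then $B$ completes it with probability $g(d_j-a_j+1,l_j)$, and completes it whenever it gives it more than $\phi_j$ slots. For $\phi_j<k\le t-a_j+1$ we have $\Pr[Q_j(t)\ge k]\le g(t-a_j+1,k)$.
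\end{lemma}

\begin{proof}
We list the events in which $j$ gets more than $\phi_j$ slots, and label each by an integer $z$.
\begin{itemize}[itemsep=2pt]
\item In \emph{Thin}, each value $V_j\le c_j-\phi_j-a_j$ is such an event. By~\eqref{eq:virtual} it satisfies $V_j\le D-l_j$, so the job gets all of $\tau_j$. The labels $z=a_j+V_j-1$ range over $[a_j,c_j-\phi_j-1]$.
\item In \emph{Adopt}, each $y\in[1,\phi_j]$ with $c_j-y\le s_j$ is such an event. The labels $z=c_j-y$ range over $[c_j-\phi_j,\min\{c_j-1,s_j\}]$.
\item In \emph{Rotate}, each starting time $z\in[c_j,s_j]$ is such an event.
\end{itemize}
The only other such event is \emph{Follow}. So there is exactly one labeled event for each $z\in[a_j,s_j]$, and each has probability $\eta$. In the event labeled $z$ the job is completed, and for $k>\phi_j$ its $k$-th slot is no earlier than $z+k-1$. There are $s_j-a_j+1$ labels in all, and at most $t-a_j+2-k$ of them satisfy $z+k-1\le t$.
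\end{proof}

\begin{lemma}\label{lem:Bpunctual}
Mechanism $B$ is $\eta$-punctual.
\end{lemma}

\begin{proof}
Let $\theta=(a,d,l,v)$ be the true type and $\theta'=(a',d',l',v')$ the report. Write $u=u(\theta\mid\theta)$ and $u'=u(\theta'\mid\theta)$. Put $h=a'-a$, $x=d-a+1$ and $t=\min\{d,d'\}$. Say that the report \emph{succeeds} if it receives $l$ slots by time $t$. We may assume $u'>0$. Then $v>0$, $l'\ge l$, and $x'=t-a'+1$ satisfies $l\le x'\le x-h$.

Suppose first that $\theta'$ is not paying. It succeeds with positive probability, so by Lemma~\ref{lem:nonpaying} it has $l$ free slots by time $t$. By Lemma~\ref{lem:free}, $A$ completes $\theta$ using only free slots. Lemma~\ref{lem:nonpaying} now gives $u=vl\,f(x,l)$ and $u'\le vl\,f(x',l)$, and \eqref{eq:slope} finishes this case.

Now suppose that $\theta'$ is paying. It pays at least $\delta l$ in \emph{Follow}, so its expected payment is at least $\delta l/2\ge23\beta vl$. There are three cases.
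\begin{enumerate}[itemsep=3pt,leftmargin=*]
\item \emph{The report does not succeed under $A$.} Then it does not succeed in \emph{Follow}. So $u'\le22\beta vl-23\beta vl<0$, contrary to our assumption.
\item \emph{$A$ completes $\theta$ using only free slots.} Since $\eta h\le\beta$,
\[
 e^{-\eta h}u\ge(1-\beta)(1-22\beta)\,vl\ge vl-23\beta vl\ge u'.
\]
\item \emph{Neither of the above holds.} By Lemma~\ref{lem:free}, the $l$-th slot that $A$ gives to $\theta'$ is not free. By Lemma~\ref{lem:paying}, whenever $\theta'$ succeeds under $B$, it is completed and pays $\tilde P'=\max\{P',\delta l'\}$, where $P'$ is its payment under $A$. Since $u'>0$, we get $vl>\tilde P'$ and
\[
 u'\le g(x',l)\,(vl-\tilde P').
\]
In particular $v>\delta$ and $vl>P'$. As $A$ is truthful, it completes $\theta$ at a payment $P\le P'$. It does not use only free slots, so $\theta$ is paying. Therefore
\[
 u=g(x,l)\,\bigl(vl-\max\{P,\delta l\}\bigr)\ge g(x,l)\,(vl-\tilde P'),
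\]
and \eqref{eq:slope} applies.\qedhere
\end{enumerate}
\end{proof}

\subsubsection{Welfare}

\begin{proof}[Proof of Lemma~\ref{lem:punctual}]
Only the welfare bound remains. In \emph{Follow}, $B$ completes every job with $v_j\ge\delta$ that $A$ completes. Hence
\[
 \E[W(B)]\ge(1-22\beta)\bigl(W(A)-\delta mT\bigr)\ge W(A)-68\beta\,m\vmax T.\qedhere
\]
\end{proof}

\subsection{Reduction to experts}\label{sec:reduction}

We follow Hedge with a delay of $D-1$ steps. Its choices are coupled over time so that they rarely change, in the manner of \citet{BB00} and \citet{GVW10}.

\begin{definition}
Given mechanisms $B_1,\dots,B_n$ and $\eta\in(0,1]$, the \emph{Follow-The-Weights} mechanism, or $\ftw$, is as follows.
\begin{enumerate}[itemsep=3pt,leftmargin=25pt]
\item For each $t$ and $i$, compute $r_t(i)=W_t(B_i)/(m\vmax)$ from a simulation of $B_i$ with fresh coins. Let $w_t=p_{t-D+1}$. This vector depends only on reports that arrive before time $t$.
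\item In advance, flip a coin for each time $t\in[2,T+D]$, with heads probability $\eta$. Draw $i_1$ from $w_1$. At time $t\ge2$, set $i_t=i_{t-1}$ on tails. On heads, draw $i_t$ from $(w_t-(1-\eta)w_{t-1})/\eta$, which is a probability vector by~\eqref{eq:stable}.
\item Maintain one more independent simulation of each $B_i$ on all reports. If the coins at times $a_j+1,\dots,a_j+D-1$ are all tails, give job $j$ the slots and payment that it has in this simulation of $B_{i_{a_j}}$. Otherwise reject $j$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:ftw}
If $B_1,\dots,B_n$ are $\eta$-punctual, then $\ftw$ is feasible and truthful in expectation. On every instance,
\[
 \E[W(\ftw)]\ge\max_i\E[W(B_i)]-m\vmax\Bigl(\frac{\ln n}{\eta}+3\eta DT\Bigr).
\]
If every $B_i$ is non-preemptive, then so is $\ftw$.
\end{lemma}

\begin{proof}
The index $i_t$ is constant on the window of every job that is not rejected. So at time $t$, $\ftw$ runs only jobs that $B_{i_t}$ runs, and it is feasible. Each job gets all or none of its slots in one simulation, which proves the last claim.

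Condition on the coins of step~1. By induction, $i_t$ has distribution $w_t$, and it is independent of the coins after time $t$. A job that reports arrival $a'$ is thus handled by $B_i$ with probability $(1-\eta)^{D-1}w_{a'}(i)$, independently of the simulation in step~3. Let $\bar w_t$ denote the weights on the input without this job. Then $w_{a'}=\bar w_{a'}$, because $w_{a'}$ depends only on earlier arrivals. Writing $u_i$ for utility under $B_i$, the job's expected utility is $(1-\eta)^{D-1}$ times
\[
 \sum_i\bar w_{a'}(i)\,u_i(\theta'\mid\theta)
 \le\sum_i\bar w_{a'}(i)\,e^{-\eta(a'-a)}u_i(\theta\mid\theta)
 \le\sum_i\bar w_{a}(i)\,u_i(\theta\mid\theta),
\]
by punctuality and~\eqref{eq:stable}. The truthful report attains the right side.

For the welfare, \eqref{eq:stable} gives $w_{a_j}(i)\ge e^{-2\eta(D-1)}p_t(i)$ for each $t$ in the window of $j$. Splitting each job's value over its slots,
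\begin{align*}
 \E[W(\ftw)]&\ge(1-\eta)^{D-1}e^{-2\eta(D-1)}\sum_{t,i}\E[p_t(i)]\;\E[W_t(B_i)]\\
 &\ge m\vmax\Bigl(\E\sum_t\langle p_t,r_t\rangle-3\eta(D-1)T\Bigr).
\end{align*}
The second line uses that $r_t$ is independent of $p_t$. Now apply Theorem~\ref{thm:hedge}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:punctual} and~\ref{lem:ftw} give regret at most $m\vmax(\eta^{-1}\ln n+71\eta DT)$. Take $\eta=\sqrt{\ln n/(71DT)}$, and note that $2\sqrt{71}<17$. If the $A_i$ are truthful in expectation, Lemmas~\ref{lem:tie} and~\ref{lem:ftw} give $m\vmax(\eta^{-1}\ln n+4\eta D^2T)$. Take $\eta=\sqrt{\ln n/(4D^2T)}$. In either case, if $\eta$ is too large for the lemma, then the claimed bound exceeds $m\vmax T$ and we may simply run $A_1$.
\end{proof}

Deciding whether a job is bound is the only step that needs more than simulating the given mechanisms. This step is absent when they never abandon, and it is absent from Lemma~\ref{lem:tie}.

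\section{Lower Bounds}\label{sec:lower}

\citet{CDKN17} prove an $\Omega(\sqrt T)$ lower bound and observe that it scales with $m$, $\vmax$ and $\sqrt{\dmax}$. A routine extension, given in Appendix~\ref{app:lower}, adds the dependence on $n$. So the first bound of Theorem~\ref{thm:main} is optimal whenever it is nontrivial.

\begin{theorem}\label{thm:tight}
For all $m\ge1$, $n\ge2$ and $T\ge D\ge2$, there are $n$ deterministic truthful mechanisms against which every online algorithm has regret $\Omega(m\vmax\min\{T,\sqrt{TD\log n}\})$.
\end{theorem}

The main result of this section is that the incentive guarantee of Theorem~\ref{thm:main} cannot be strengthened to universal truthfulness.

\begin{theorem}\label{thm:universal}
Let $m=1$ and $D=4$. For every sufficiently large $T$, there are two deterministic, truthful, non-preemptive mechanisms against which every universally truthful mechanism has regret $\Omega(\vmax T)$. Both mechanisms fix each job's slots and payment in the time step of its arrival.
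\end{theorem}

These two mechanisms fail to be order respecting only because jobs that arrive simultaneously affect one another. The hard instances have $\Theta(T)$ arrivals per step.

\subsection{The instance}

A \emph{line} in the grid $[K]^N$ is obtained by fixing all coordinates but one. The next lemma is proved in Appendix~\ref{app:lower}. The proof combines the container method of \citet{KW82} with random sampling, as \citet{Tom22} does for boxes.

\begin{lemma}\label{lem:lines}
For every $N$ there are $K\ge2$ and a nonempty family $\mathcal L$ of lines in $[K]^N$ with two properties. No point lies on three lines of $\mathcal L$, and every subfamily of pairwise disjoint lines has size at most $12|\mathcal L|/N$.
\end{lemma}

Scale values so that $\vmax=16$. Let $N=384T$ and $Y=128N$, and take $K$ and $\mathcal L$ from the lemma. Also fix eight lines $L_1,\dots,L_8$ of the grid through a common point. Let $\nu:[N]\times[K]\times[Y]\to(1,2)$ be injective and increasing in its last argument.

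A \emph{decoy} at time $t$ is a job of type $(t,t+3,1,\nu(c,x,y))$. We call $c$ its color, $x$ its coordinate and $y$ its index. A set of $N-1$ decoys with distinct colors \emph{spells} a line: each decoy fixes the $c$-th coordinate to $x$, and the missing color is the line's direction.

Let $R=\lfloor T/4\rfloor-1$ and $t_r=4r+1$. For $r\in[R]$, \emph{period} $r$ is the interval $[t_r,t_r+3]$. The random instance is as follows.
\begin{itemize}[itemsep=2pt]
\item At each time $t\le t_R$, there arrive $N-1$ decoys that spell a random line. The line is uniform in $\{L_1,\dots,L_8\}$ for $t=1$ and uniform in $\mathcal L$ for $t\ge2$. Indices are uniform in $[Y]$. All these choices are independent.
\item Period $r$ is \emph{even} or \emph{odd} according to the parity of the sum of the indices of the decoys arriving in $[t_r-3,t_r]$.
\item Period $r$ has a \emph{small} job $(t_r,t_r,1,1)$ and two \emph{big} jobs. The first big job is $(t_r,t_r+1,2,16)$. The second is $(t_r+1,t_r+3,3,16)$ if the period is even, and $(t_r+2,t_r+3,2,16)$ if it is odd.
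\item Jobs receive distinct names, drawn uniformly at random from a large finite set.
\end{itemize}
In an even period the \emph{wanted} jobs are the small job and the second big job. In an odd period they are the two big jobs. In both cases they fill the period exactly.

\subsection{The two mechanisms}

Mechanism $A_1$ owns the lines $L_1,\dots,L_4$, and $A_2$ owns $L_5,\dots,L_8$. Fix $i\in\{1,2\}$. A set of reports is \emph{regular through $t$} if its multiset of types arriving by time $t$ equals that of some possible instance whose first line is owned by $A_i$. In that case these types determine which job arriving at time $t$, if any, is wanted.

A job is \emph{eligible at $t$} if the reports of the other jobs are regular through $t$, or become so when a small job arriving at $t$ is added. A \emph{buyer} is a job of length one and value above one that is eligible at its arrival time.

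\begin{definition}
At time $t$, mechanism $A_i$ does the following.
\begin{enumerate}[itemsep=2pt,leftmargin=25pt]
\item If the input is regular through $t$ and a wanted job arrives at $t$, give it its whole window and charge its total value.
\item Go through the buyers arriving at $t$ in order of name. Give each the first unassigned slot of its window, if there is one, at price $1$.
\item Reject all other jobs arriving at $t$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:base}
Mechanisms $A_1$ and $A_2$ are feasible, non-preemptive and truthful. On every possible instance, one of them completes all wanted jobs.
\end{lemma}

\begin{proof}
If a buyer arrives at $t$, then the input is regular through $t-1$. It is not regular through $t$, because it has one unit-length job of value above one too many. So nothing is accepted in step~1 at time $t$, and nothing is accepted later. As wanted jobs do not overlap, all claims except truthfulness follow.

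We next show that if several buyers arrive at $t$, then all of them get slots. Each buyer is among the other reports that make a second buyer eligible, so each is a decoy. Removing any one buyer from the decoys of time $t$ leaves a set that spells an allowed line. If these decoys have distinct colors, they describe a point, and the buyers correspond to distinct allowed lines through it. If two decoys share a color, every buyer is one of these two. So there are at most two buyers if $t\ge2$, and at most four if $t=1$. Their window is $[t,t+3]$. Earlier jobs hold at most the slots $t$ and $t+1$, and none if $t=1$. This proves the claim.

Every accepted job pays at least $1$, and big jobs pay $\vmax$ per slot. So positive utility is possible only for a job of length one and value $v>1$, and it is at most $v-1$. Suppose such a job, with true arrival $a$, gets positive utility from a report with arrival $a'\ge a$. It is accepted as a buyer or as a small job, so it is eligible at $a'$. Then it is eligible at $a$ as well. The slot that it receives lies in its true window and was unassigned before time $a$. Under the truthful report it is therefore a buyer and gets a slot, whether or not there are other buyers. Its utility is then $v-1$.
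\end{proof}

\subsection{The regret of a universally truthful mechanism}

Fix a deterministic truthful mechanism $C$. Probabilities below are over the random instance. We first show that $C$ misses many small jobs.

\begin{lemma}\label{lem:small}
For each $r$, the probability that period $r$ is even and $C$ completes its small job is at most $5/16$.
\end{lemma}

\begin{proof}
Let $j$ be the name of this small job, and hold the rest of the instance fixed. Let $Z$ be the earliest slot that $j$ can get at a payment of at most $1$ by a report of length one, with any arrival time. Put $Z=\infty$ if there is none. If $C$ completes the small job, then $Z\le t_r$.

Suppose that $Z=t+3$, or that $t=1$ and $Z\le4$. A report that attains $Z$ then has arrival at least $t$, so every decoy type at time $t$ may imitate it. By truthfulness:
\begin{equation}\label{eq:forced}
 \text{if $j$ reports any decoy type at time $t$, it is completed, in a slot no earlier than $Z$.}
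\end{equation}
Indeed, a decoy of value $v$ must get utility at least $v-1>0$. So it is completed and pays at most $1$, and the definition of $Z$ applies.

Fix $t\le t_r-3$, and generate the instance in the following equivalent way. For each of the $N$ colors $c$, draw a name $\iota_c$ and an index $y_c$. Then draw the line $L$ of time $t$. The decoy of color $c$ at time $t$ has name $\iota_c$ and index $y_c$, and $j$ is the name of the missing color. Condition on all random choices except $L$. The jobs other than $j$ and the decoys of time $t$ form the \emph{background}. It depends on $L$ only through the parity of one period, so it has at most two possible values. For $t=1$ it has only one.

For a point $x\in[K]^N$ and a given background, let $\mathcal J_x$ be the input that consists of the background and $N$ decoys at time $t$, where $\iota_c$ has value $\nu(c,x_c,y_c)$. Let $L$ be a line through $x$ that produces this background. Then $\mathcal J_x$ is the instance of $L$ with the report of $j$ replaced by a decoy type at time $t$.

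Let $t\ge2$. Suppose that two lines through $x$ produce the same background, and that both have $Z=t+3$. They have different directions. By~\eqref{eq:forced}, two different jobs get slot $t+3$ in $\mathcal J_x$, which is impossible. So for each background, the lines with $Z=t+3$ are pairwise disjoint. Lemma~\ref{lem:lines} gives $\Pr[Z=t+3]\le24/N=1/(16T)$. Summing over $t$, we get $\Pr[5\le Z\le t_r]\le1/16$.

For $t=1$, let $x$ be the common point of the eight lines. At most four of the decoys of time $1$ are completed in $\mathcal J_x$. By~\eqref{eq:forced}, at most four of the eight lines have $Z\le4$. The parity of period $r$ is fixed by the conditioning, and it is even with probability $1/2$. So the probability that the period is even and $Z\le4$ is at most $1/4$.
\end{proof}

Next we show that $C$ cannot cheaply serve decoys in place of the small jobs. Call a slot \emph{expensive} if it lies in the window of a wanted big job. Let $b$ be the number of unit-length jobs that $C$ runs in expensive slots.

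\begin{lemma}\label{lem:decoy}
$\displaystyle\sum_{r=1}^R\Pr[\text{period $r$ is even and $C$ runs a decoy at time $t_r$}]\le\E[b]+3+\frac R{32}$.
\end{lemma}

\begin{proof}
Condition on the lines and the names. Consider one of the fewer than $4N$ decoys arriving in $[t_r-3,t_r]$, and fix all other indices. Suppose that with index $y<Y$ the period is even and this decoy gets slot $t_r$. With index $y+1$ the period is odd, and no other job arriving by time $t_r$ changes. In this second instance the decoy can report index $y$. It then gets slot $t_r$, because $C$ is online, and pays at most the lower value. Its utility is positive, so $C$ also completes it when it is truthful. Hence
\[
 \Pr[\text{even, and this decoy gets slot }t_r]\le\Pr[\text{odd, and this decoy is completed}]+1/Y .
\]
The decoy's window lies in $[t_r-3,t_r+3]$. If period $r$ is odd, all of these slots are expensive, except for slots $2,3,4$ when $r=1$. Different periods concern different decoys. Summing over the decoys and the periods, and using $4N/Y=1/32$, gives the claim.
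\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Let $G$ be the total value of the wanted big jobs. By Lemma~\ref{lem:base}, the better of $A_1$ and $A_2$ has expected welfare at least $\E[G]+R/2$.

In no period does $C$ earn more from big jobs than the wanted big jobs are worth. If it runs a unit-length job in an expensive slot of the period, it earns at least $16$ less. A period has four slots, so $C$ earns at most $G-4b$ from big jobs.

Unit-length jobs are worth at most $2$. They can run only in expensive slots, in slots $1,\dots,4$, and in the first slots of even periods. By Lemmas~\ref{lem:small} and~\ref{lem:decoy}, their expected contribution is at most
\[
 2\,\E[b]+8+\frac{5R}{16}+2\Bigl(\E[b]+3+\frac R{32}\Bigr)=4\,\E[b]+14+\frac{3R}8 .
\]
So every deterministic truthful mechanism falls short of the benchmark by at least $R/8-14$ in expectation. The same holds for a distribution over such mechanisms, and therefore its regret is at least $R/8-14$.
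\end{proof}

\appendix

\section{Deferred proof for the upper bound}\label{app:upper}

\begin{proof}[Proof of Lemma~\ref{lem:tie}]
Let $\gamma=\eta D^2$. With probability $1-\gamma$, mechanism $B$ runs $A$. Otherwise it simulates $A$ and performs the following audit. Draw $\Delta$ uniformly modulo $D$. A job whose first slot in $A$ is congruent to $\Delta$ is picked with probability $(s_j-a_j+1)/D$. A picked job is run at time $s_j+k-1$ for $k=1,\dots,l_j$. It is dropped for good at the first $k$ for which $A$ has given it fewer than $k$ slots by that time. If it is completed, it pays what it pays in $A$.

At most $m$ jobs have their first slot at a given time $t$, and they run within $[t,t+D-1]$. So the audit is feasible. A picked job is completed exactly when $A$ completes it. Given the run of $A$, each job that has a slot is picked with probability $(s_j-a_j+1)/D^2$.

Let $\theta$ be the true type and $\theta'$ the report, with arrivals $a,a'$ and latest starting times $s,s'$. Let $U\ge0$ be the truthful expected utility under $A$. Under $B$,
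\[
 u(\theta\mid\theta)=\bigl(1-\gamma+\eta(s-a+1)\bigr)U,
\]
and the factor in front of $U$ is at most one. If $a'>s$, the report cannot give positive utility. So let $a'\le s$. If $s'>s$, the audit serves the job too late, and its utility there is at most zero. If $s'\le s$, the report is useful in the audit only when it is picked and is useful in $A$. It makes $A$'s payment whenever it is picked. Its expected utility in the audit is therefore at most $(s'-a'+1)U/D^2$. In both cases
\[
 u(\theta'\mid\theta)\le\bigl(1-\gamma+\eta(s-a'+1)\bigr)U\le e^{-\eta(a'-a)}u(\theta\mid\theta).
\]
Finally, $\E[W(B)]\ge(1-\gamma)\E[W(A)]\ge\E[W(A)]-\gamma m\vmax T$.
\end{proof}

\section{Deferred proofs for the lower bounds}\label{app:lower}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Scale so that $\vmax=1$. Let $h=\lfloor D/2\rfloor$, $R=\lfloor T/(2h)\rfloor$ and $k=\min\{R,\lfloor\log_2n\rfloor\}$. We use $k$ segments of $\lfloor R/k\rfloor$ rounds each, where a round has $2h$ slots. Every job needs its whole window. Each round has $m$ early jobs for its first half and $m$ long jobs for the whole round, all of value $1/2$ per slot. With probability $1/2$, independently across rounds, it also has $m$ late jobs for its second half, of value $1$ per slot.

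Suppose that an algorithm runs $x$ long jobs in the first slot of a round. It completes at most $m-x$ early jobs. It completes at most $m$ long and late jobs in total, and at most $x$ of them if no late jobs arrive. Its expected welfare in the round is thus at most $(m-x)h/2+(m+x)h/2=mh$.

We define one mechanism for each string in $\{0,1\}^k$, repeating some if $n>2^k$. In a segment with bit $0$, it sells $m$ copies of each round at price $3h/4$. In a segment with bit $1$, it sells $m$ copies of each half-round at price $0$. In order of arrival, with ties broken by name, each job takes one cheapest remaining bundle that suffices for it, provided the price is below its total value. Prices are fixed and delay only removes options, so this is truthful.

A round yields $mh$ under bit $0$. Under bit $1$ it yields $mh\pm mh/2$, with a uniformly random sign. Let $S$ be a sum of $\lfloor R/k\rfloor$ independent signs. The expected regret against the best string is at least
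\[
 k\cdot\frac{mh}2\,\E[\max\{S,0\}]=\Omega\bigl(mh\sqrt{Rk}\bigr)=\Omega\bigl(m\min\{T,\sqrt{TD\log n}\}\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lines}]
Fix $N$ and let $K\to\infty$. Let $\mathcal V$ be the set of all $NK^{N-1}$ lines. Suppose that $\mathcal X\subseteq\mathcal V$ has at least $2K^{N-1}$ lines. On average a point lies on $\mu=|\mathcal X|/K^{N-1}\ge2$ of them. By convexity, $\mathcal X$ has at least $K^N\mu(\mu-1)\ge K|\mathcal X|$ ordered pairs of distinct intersecting lines. So some line of $\mathcal X$ meets at least $K$ others.

Given a pairwise disjoint family $\mathcal I$, start with $\mathcal X=\mathcal V$ and $\mathcal S=\emptyset$. While $|\mathcal X|\ge2K^{N-1}$, remove from $\mathcal X$ the first line, in a fixed order, that meets at least $K$ others. If this line is in $\mathcal I$, add it to $\mathcal S$ and also remove all lines that it meets. At the end, $\mathcal I\subseteq\mathcal S\cup\mathcal X$ and $|\mathcal S|\le NK^{N-2}$. The final $\mathcal X$ is determined by $\mathcal S$, since the procedure makes the same choices on input $\mathcal S$. Hence there are $\exp(O(K^{N-2}\log K))$ containers, each of size at most $3K^{N-1}$, such that every pairwise disjoint family lies in one of them.

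Keep each line independently with probability $p=K^{-2/3}$. By the Chernoff bound, a given container retains more than $6pK^{N-1}$ lines with probability at most $\exp(-K^{N-5/3})$. So with probability tending to one, no container does. The expected number of kept triples through a common point is at most $K^NN^3p^3=o(p|\mathcal V|)$. Delete one line from each such triple. With probability tending to one, at least $p|\mathcal V|/2$ lines remain. They form the required family, because $6pK^{N-1}/(p|\mathcal V|/2)=12/N$.
\end{proof}

\end{document}
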